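\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}


\title[Optimal counterexamples to the conjecture of Larman and Rogers]
{Asymptotically optimal counterexamples to the conjecture of Larman
  and Rogers on sets avoiding distance~1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C10, 52C17, 52A40}

\begin{document}

\begin{abstract}
  Let~$V_n(R)$ be the largest volume of a measurable set that lies in
  a ball of radius~$R$ in~$\R^n$ and avoids distance~1, in units of
  the volume of a ball of radius~$1/2$. Oliveira and Vallentin refuted
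  a conjecture of Larman and Rogers by showing
  that~$V_n(1) \geq 2 - o(1)$. We prove that for~$1/2 < R < \sqrt3/2$
  the limit of~$V_n(R)$ is the largest integer less than~$2/(3-4R^2)$,
  and that~$V_n(\sqrt3/2) \sim \sqrt{n/(2\ln n)}$. For the unit ball
  we prove that~$V_n(1) \leq 1.0334^n$ for large~$n$. The best known
  lower bound has base~$1.0264\ldots$; we remove its subexponential
  loss and show that its base is optimal unless spherical codes beat
  the classical covering bound by an exponential factor.
\end{abstract}

\maketitle

Larman and Rogers~\cite[Conjecture~1]{LR} conjectured that a subset of
the unit ball in which no two points are at distance~1 cannot be
larger than a ball of diameter~1. Write~$B(c,R)$ for the closed ball
in~$\R^n$ with center~$c$ and radius~$R$, let~$v_n = \vol B(0,1)$
and~$\omega_n = 2^{-n}v_n$, and set
\[
  V_n(R) = \sup\{\, \vol A/\omega_n : A \subseteq B(0,R)
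  \text{ is measurable and avoids distance~1}\,\}.
\]
The conjecture predicts that~$V_n(1) = 1$. Oliveira and
Vallentin~\cite{OV} used two truncated balls to show that~$V_n(1) > 1$
for~$n \geq 2$ and that~$V_n(1) \geq 2 - o(1)$. Recent colorings of
Bikeev, Voronov, and Raigorodskii~\cite[Corollary~1]{BVR} imply
that~$V_n(R)$ grows exponentially if~$R > \sqrt3/2$, and
that~$V_n(1) \geq (16/(9\sqrt3) - o(1))^n$. We determine~$V_n(R)$
asymptotically for all remaining radii.

\begin{theorem}\label{thm:small}
  If~$1/2 < R < \sqrt3/2$, then as~$n \to \infty$ the
  sequence~$V_n(R)$ converges to the largest integer that is strictly
  less than~$2/(3-4R^2)$. Moreover,
  \[
    V_n(\sqrt3/2) = (1 + o(1)) \sqrt{\frac{n}{2 \ln n}}.
  \]
\end{theorem}

So the bound of Larman and Rogers holds up to a factor~$1+o(1)$
exactly when~$R \leq 1/\sqrt2$, and the constant~2 of Oliveira and
Vallentin is the right answer exactly
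when~$1/\sqrt2 < R \leq \sqrt{7/12}$. For the unit ball we need the
largest number~$M(n,s)$ of unit vectors in~$\R^n$ with pairwise inner
products at most~$s$.

\begin{theorem}\label{thm:unit}
  We have~$V_n(1) = \Omega\bigl((16/(9\sqrt3))^n\bigr)$, and for every
  fixed~$0 \leq s \leq 1/3$,
  \begin{equation}\label{eq:unit}
    V_n(1) \leq \biggl(\frac{\sqrt{8(1-s)}}{\sqrt3 + \sqrt{1-2s}}
    + o(1)\biggr)^n M(n,s).
  \end{equation}
\end{theorem}

With~$s = 0.03$ and the bound of Kabatiansky and
Levenshtein\footnote{It states~\cite{KL} that
  $\ln M(n,s) \leq ((1+q)\ln(1+q) - q\ln q + o(1))n$ for
  fixed~$0<s<1$, where~$1 + 2q = (1-s^2)^{-1/2}$. For~$s = 0.03$ the
  coefficient of~$n$ is below~$0.00212$, and the fraction
  in~\eqref{eq:unit} is below~$1.03113$.} we get
\[
  1.0264^n \leq V_n(1) \leq 1.0334^n \qquad\text{for all large~$n$.}
\]
For~$s = 1/8$ the fraction in~\eqref{eq:unit} is~$\sqrt{28/27}$. The
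covering bound of Chabauty, Shannon, and Wyner
reads~$M(n,1/8) \geq (8/\sqrt{63} - o(1))^n$, and the product of these
two bases is exactly~$16/(9\sqrt3)$. An exponential improvement of the
lower bound on~$V_n(1)$ would therefore improve the covering bound
exponentially, which is a long-standing open problem.

\medskip

We begin with the constructions. For Theorem~\ref{thm:small} we
replace the two centers used in~\cite{OV} by a simplex.
Let~$2 \leq k \leq n$ and~$\zeta = n^{-1/2}(\ln n)^{1/4}$.
Let~$a_1$, \dots,~$a_k$ be the vertices of a regular simplex centered
at the origin with~$\|a_i\|^2 = R^2 - 1/4 - \zeta$; its edge
length~$d$ satisfies~$d^2 = 2k\|a_i\|^2/(k-1)$. Set
\[
  S_i = \{\, x \in B(0,R) : \|x - a_i\| < 1/2 \text{ and }
  x \cdot (a_i - a_j) > d/2 \text{ for all } j \neq i\,\}.
\]
Distances are less than~1 within each~$S_i$ and greater than~1 between
different ones. A point~$a_i + z$ with~$\|z\| < 1/2$ lies in~$S_i$
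if~$|z \cdot a_i| < \zeta/2$ and~$z \cdot a_j < h$ for all~$j \neq i$,
where~$h = (d^2 - d - \zeta)/2$. A cap of~$B(0,1/2)$ at height~$y$
fits in a ball of radius~$(1/4 - y^2)^{1/2}$,
and~$\|a_j\|^2 \leq 1/2$. So if~$h > 0$, then
\[
  \vol S_i / \omega_n \geq 1 - 2e^{-n\zeta^2} - k e^{-4nh^2}.
\]
For fixed~$k < 2/(3-4R^2)$ the number~$h$ has a positive limit.
For~$R = \sqrt3/2$ and $k = \lfloor \theta\sqrt{n/(2\ln n)}\rfloor$
with fixed~$0 < \theta < 1$, we have~$h \sim 1/(4k)$
and $4nh^2 \sim (\ln n)/(2\theta^2)$. In both cases
$\vol S_i \sim \omega_n$, which gives the lower bounds in
Theorem~\ref{thm:small}.

For the unit ball we use the random construction of~\cite{BVR}, a
spherical version of one for Euclidean space (see
Hoffman~\cite{Hoffman} and Davies~\cite{Davies2}). Our only addition
is a sharper estimate, which saves a factor of~$\sqrt n$. Take
independent uniform unit vectors~$u_1$, \dots,~$u_N$ and let
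\[
  C_i = \{\, x : 1 - 1/n < \|x\| < 1,\
  \pi/6 - 1/n < \angle(x,u_i) < \pi/6 \,\}.
\]
Then~$\vol C_i = \Omega(n^{-1/2}\omega_n)$, and distances in~$C_i$ are
less than~1. Remove~$x$ from~$C_i$
if~$x \cdot (u_i - u_j) \leq \|u_i - u_j\|/2$ for some~$j \neq i$.
Remaining points of different sets are more than~1 apart.

To bound the probability that~$w = u_j$ removes a given~$x \in C_i$,
choose coordinates in which~$u_i = e_1$ and~$x$ is within~$2/n$
of~$(\sqrt3/2, 1/2, 0, \ldots, 0)$. With~$y = \|e_1 - w\|/2$ we
have~$w_1 = 1 - 2y^2$, and removal
implies~$w_2 \geq 2\sqrt3 y^2 - 2y - 8/n$. The pair~$(w_1,w_2)$ has
density~$\frac{n-2}{2\pi} g^{(n-4)/2}$, where~$g = 1 - w_1^2 - w_2^2$.
On the region~$w_2 \geq 2\sqrt3 y^2 - 2y$ we have~$g \leq 8/9$
if~$y \leq 1/\sqrt3$, and~$g \leq 8\sqrt3 y^3 - 16y^4$ otherwise, with
equality on the boundary. So the maximum of~$g$ is~$243/256$, attained
only at~$y = 3\sqrt3/8$, $w_2 = 3\sqrt3/32$. It is nondegenerate along
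the boundary, and~$\partial g/\partial w_2 < 0$ there. By Laplace's
method the probability is at most a number~$q$ of
order~$n^{-1/2}(243/256)^{n/2}$. For~$N = \lceil 1/(2q)\rceil$ the
expected remaining volume is at least~$N \vol C_1/2$, which gives the
lower bound in Theorem~\ref{thm:unit}.

\medskip

We turn to the upper bounds. From now on~$A \subseteq B(0,1)$ is a
compact set\footnote{This is no restriction, since Lebesgue measure is
  inner regular.} that avoids distance~1. It depends on~$n$, which
tends to infinity, and its subsets are taken to be Borel sets of
positive volume. For such a set~$K$ let~$r(K) = (\vol K/v_n)^{1/n}$,
let~$a(K)$ be its barycenter, and let~$\var K$ be the mean
of~$\|x - a(K)\|^2$ over~$K$. The first step is to show that~$A$
almost avoids a whole interval of distances.

\begin{lemma}\label{lem:gap}
  Let~$n \geq 6$ and let~$X$ and~$Y$ be independent random points
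  of~$A$ with densities at most~$1/(v_n r^n)$. Then
  $\bigl|\|X-Y\|^2 - 1\bigr| \leq r^2/2$ with probability at
  most~$n^2 2^{3-n/2}$.
\end{lemma}

\begin{proof}
  Let~$Z = (\|X-Y\|^2 - 1)/r^2$. Up to unimodular factors that depend
  only on~$X$ or only on~$Y$, the variable~$e^{iuZ}$
  equals~$e^{-2iuX\cdot Y/r^2}$. So Cauchy--Schwarz and Plancherel's
  theorem give
  \[
    |\E e^{iuZ}| \leq (\pi r^2/|u|)^{n/2}/(v_n r^n) = (U/|u|)^{n/2},
    \qquad U = \Gamma(1+n/2)^{2/n}.
  \]
  Let~$k = \lfloor n/2\rfloor - 2$. Since also~$|\E e^{iuZ}| \leq 1$,
  Fourier inversion shows that~$Z$ has a density~$p$ of class~$C^k$
  with~$|p^{(k)}| \leq U^{k+1} \leq n^2 (k+1)!$. As~$A$ is compact,
  $p$ vanishes near~0. Taylor's theorem
  gives~$p(z) \leq n^2(k+1)|z|^k$; now integrate over~$[-1/2,1/2]$.
\end{proof}

We widen this interval by optimal transport. Let~$h$ denote
differential entropy. Fathi's form of the Blaschke--Santal\'o
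inequality\footnote{In \cite[Theorem~1.1]{Fathi} it is stated as
  $W_2(\mu,\nu)^2 \leq 2\operatorname{Ent}(\mu) +
  2\operatorname{Ent}(\nu)$ for centered~$\mu$, with entropies
  relative to the standard Gaussian measure. Expand both sides and
  optimize over dilations of~$\mu$.} says that the laws of two
centered random vectors~$X$ and~$Y$ with finite variances and
entropies have a coupling with
\begin{equation}\label{eq:fathi}
  \E(X \cdot Y) \geq \frac{n}{2\pi e}\, e^{(h(X) + h(Y))/n}.
\end{equation}
Applied to uniform distributions and their reflections, this gives
\begin{equation}\label{eq:sets}
  \begin{split}
    \dist(K,L)^2 &\leq \|a(K) - a(L)\|^2 + \var K + \var L
    - 2\kappa_n r(K) r(L),\\
    (\diam K)^2 &\geq 2\var K + 2\kappa_n r(K)^2, \qquad
    \var K \geq \kappa_n r(K)^2,
  \end{split}
\end{equation}
where~$\kappa_n = n v_n^{2/n}/(2\pi e) = 1 - O((\ln n)/n)$.

Let~$\gamma$ be the centered Gaussian density on~$\R^n$ with
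independent coordinates of variance~$1/n$. The letters~$G$, $G'$, $H$,
$H'$ always denote vectors with this density. Let~$T_K = \nabla\varphi$,
with~$\varphi$ convex, be the Brenier map that sends~$\gamma$ to the
uniform distribution on~$K$. The absolutely continuous part of the
Hessian of~$\varphi$ has determinant~$\gamma(x)\vol K$ almost
everywhere~\cite[Theorems~2.12 and~4.8]{Villani}. For~$0<t<1$ set
\[
  T_{K,t}(g) = \E\, T_K\bigl(tg + \sqrt{1-t^2}\,G'\bigr).
\]
The singular part of the Hessian is positive semidefinite
and~$\ln\det$ is concave, so~$T_{K,t}$ is the gradient of a smooth
function with positive definite Hessian, and
$\E\ln\det DT_{K,t}(G) \geq n\ln t + \ln\vol K - h(G)$. A change of
variables gives the first of the inequalities
\begin{equation}\label{eq:smooth}
  h(T_{K,t}(G)) \geq \ln(t^n\vol K), \qquad
  \E(T_{K,t}(G)\cdot G) \geq t\, r(K) - o(1).
\end{equation}
The second follows from~\eqref{eq:fathi}, because the gradient of a
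convex function gives an optimal coupling.

The next lemma says that, in the presence of a little noise, no
coupling can move the typical distance to the other side of~1.

\begin{lemma}\label{lem:side}
  Fix~$r_0$, $\eps > 0$. Let~$K_1$, \dots,~$K_N \subseteq A$
  satisfy~$r(K_i) \geq r_0$. Let~$(I,G,J,H)$ be random, where~$I$
  and~$J$ are indices, $G$ is independent of~$I$, and~$H$ is
  independent of~$J$. With~$G'$ and~$H'$ independent of each other and
  of the rest, set
  \[
    X_t = T_{K_I}\bigl(tG + \sqrt{1-t^2}\,G'\bigr), \qquad
    Y_t = T_{K_J}\bigl(tH + \sqrt{1-t^2}\,H'\bigr).
  \]
  Suppose that~$\Pr(\|X_0 - Y_0\| < 1 \mid I,J) \leq e^{-\eps n}$ with
  probability~$1-o(1)$. Then $\E\|X_t - Y_t\|^2 \geq 1 - o(1)$ for
  every fixed~$0 \leq t < 1$. If the hypothesis holds for the
  event~$\|X_0 - Y_0\| > 1$ instead,
  then~$\E\|X_t - Y_t\|^2 \leq 1 + o(1)$.
\end{lemma}

\begin{proof}
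  Put~$Z_t = 4 - \|X_t - Y_t\|^2$ and~$z = 3$ in the first case,
  and~$Z_t = \|X_t - Y_t\|^2$ and~$z = 1$ in the second.
  Then~$0 \leq Z_t \leq 4$ and~$Z_t = \Phi(X_t)\cdot\Psi(Y_t)$,
  where~$\Phi(x) = (1,\|x\|^2,x)$ and~$\Psi(y)$
  is~$(4-\|y\|^2,-1,2y)$ or~$(\|y\|^2,1,-2y)$, respectively. Hence
  \[
    \E Z_t^k = \E\bigl( U_t(\Phi\circ T_{K_I})^{\otimes k}(G) \cdot
    U_t(\Psi\circ T_{K_J})^{\otimes k}(H) \bigr),
  \]
  where the Mehler operator~$U_t$ multiplies Hermite polynomials of
  degree~$j$ by~$t^j$. It is a contraction of~$L^2(\gamma)$ for
  complex~$|t|<1$. Since~$\|\Phi\|^2 \leq 3$ and~$\|\Psi\|^2 \leq 21$
  on~$A$, the function~$t \mapsto \E Z_t^k$ extends holomorphically to
  the unit disk, with modulus at most~$8^k$.

  By Montel's theorem, every sequence of dimensions has a subsequence
  along which these functions converge, for each~$k$, to a holomorphic
  function~$m_k$. For~$0 \leq t < 1$ the law of~$Z_t$ then converges
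  to a measure~$\mu_t$ with moments~$m_k(t)$, which is weakly
  continuous in~$t$. It suffices to show that every~$\mu_t$ is
  supported in~$[0,z]$.

  Condition on~$(I,G,J,H)$; we may assume that~$\|G\|$,
  $\|H\| \leq 2$, as this fails with probability~$o(1)$. Now~$X_t$
  and~$Y_t$ are independent. Relative to~$\gamma$, the density~$f$
  of~$tG + \sqrt{1-t^2}\,G'$ satisfies
  \[
    \|f\|_{L^2(\gamma)}^2 \leq (1-t^4)^{-n/2} e^{4t^2n}, \qquad
    \|f\|_\infty \leq (1-t^2)^{-n/2} e^{2n},
  \]
  and similarly for~$H$. By the first bound and Cauchy--Schwarz,
  $\mu_t$ is supported in~$[0,z]$ for all small~$t$. By the second
  bound and Lemma~\ref{lem:gap}, for each~$t_0 < 1$ there
  is~$0<\delta<1$ such that~$\mu_t$ gives no mass
  to~$(z-\delta,z+\delta)$ for~$t \leq t_0$.

  Suppose that some~$\mu_t$ is not supported in~$[0,z]$, and
  let~$t_0 > 0$ be the infimum of such~$t$.
  Then~$|m_k| \leq (z-\delta)^k$ on~$[0,t_0]$. The two-constant
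  theorem~\cite[\S4.3]{Ransford} gives
  $|m_k(t)|^{1/k} \leq (z-\delta)^{\beta(t)}8^{1-\beta(t)}$,
  where~$\beta$ is the harmonic measure of~$[0,t_0]$ in the unit disk
  slit along this segment. Since~$\beta(t) \to 1$ as~$t \to t_0$, we
  have~$|m_k| \leq z^k$ in a neighborhood of~$t_0$ that does not
  depend on~$k$. There~$\mu_t$ is supported in~$[0,z]$, a
  contradiction.
\end{proof}

Fix~$\eps > 0$. Call a set~$K \subseteq A \cap B(c,\sigma)$,
where~$\sigma \leq 1$, \emph{regular} with center~$c$ and
radius~$\sigma$ if every ball of radius~$\sigma' \leq \sigma$ contains
at most a fraction~$e^{-\eps n(\sigma^2 - \sigma'^2)}$ of its volume.
If~$X$ is uniform on such a set, $u$ is a unit vector, and~$y>0$, then
\[
  \Pr(\|X-c\|^2 \leq \sigma^2 - y) \leq e^{-\eps ny}, \qquad
  \Pr((X-c)\cdot u \geq y) \leq e^{-\eps ny^2}.
\]
In particular~$\|a(K) - c\| = o(1)$ and~$\var K = \sigma^2 + o(1)$.

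\begin{lemma}\label{lem:regular}
  Fix~$r_0>0$. Let~$K$ and~$L$ be regular with centers~$c$, $c'$ and
  radii~$\sigma$,~$\sigma'$, and let~$r(K)$, $r(L) \geq r_0$.
  Then~$D = \|c-c'\|^2 + \sigma^2 + \sigma'^2$ satisfies
  \[
    |D - 1| \geq 2r(K)r(L) - o(1),
  \]
  uniformly in~$A$, $K$, and~$L$.
\end{lemma}

\begin{proof}
  Uniformity follows if we prove this along an arbitrary sequence of
  such sets, and we may assume that~$D-1$ has constant sign. Let~$X$
  and~$Y$ be independent and uniform on~$K$ and~$L$. By the tail
  bounds above, $\|X-Y\|^2$ differs from~$D$ by any fixed amount only
  with exponentially small probability. So Lemma~\ref{lem:gap}
  gives~$|D-1| \geq r_0^2/3$, and Lemma~\ref{lem:side} applies
  with~$K_I = K$, $K_J = L$, and any coupling of~$G$ and~$H$. We have
  \[
    \E\|X_t - Y_t\|^2 = D - 2\,\E\bigl((T_{K,t}(G) - a(K))\cdot
    (T_{L,t}(H) - a(L))\bigr) + o(1).
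  \]
  By~\eqref{eq:fathi} and~\eqref{eq:smooth}, there is a coupling for
  which the last expectation has the sign of~$D-1$ and absolute value
  at least~$\kappa_n t^2 r(K) r(L)$. Apply Lemma~\ref{lem:side}, and
  then let~$t \to 1$.
\end{proof}

Regular sets are easy to find. Fix~$0 < \sigma_0 < R \leq 1$.
Given~$E \subseteq A \cap B(0,R)$, maximize
$e^{-\eps n\sigma^2}\vol(E \cap B(c,\sigma))$ over all~$c$ and
all~$\sigma \leq \sigma_0$, and call the resulting
set~$K = E \cap B(c,\sigma)$ a \emph{best piece} of~$E$. It is
regular. Rogers~\cite{Rogers} showed that~$B(0,R)$ can be covered
by~$(R/\sigma_0 + o(1))^n$ balls of radius~$\sigma_0$, whence
\begin{equation}\label{eq:best}
  r(K) \geq e^{-\eps}\sigma_0\, r(E)/R - o(1).
\end{equation}

\medskip

These tools control volumes only up to factors~$e^{o(n)}$, whereas
Theorem~\ref{thm:small} requires a factor~$1+o(1)$. The next two
lemmas supply the precision. Call~$K \subseteq A$ an
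\emph{$\eta$-ball} with center~$c$ if
\[
  K \subseteq B(c, 1/2+\eta) \qquad\text{and}\qquad
  \vol K \geq e^{-\eta n}\omega_n.
\]
Here we always assume that~$(\ln n)^2/n \leq \eta = o(1)$, and implied
constants are absolute. Since
$\|a(K)-c\|^2 + \var K \leq (1/2+\eta)^2$, the last inequality
in~\eqref{eq:sets} gives
\begin{equation}\label{eq:etaball}
  \var K = 1/4 + O(\eta), \qquad \|a(K) - c\|^2 = O(\eta).
\end{equation}

\begin{lemma}\label{lem:clean}
  One can assign to each $\eta$-ball~$K$ a subset~$K^*$ with
  \[
    \vol K^* \geq (1-1/n)\vol K \qquad\text{and}\qquad
    \diam K^* \leq 1 + O(\eta^2),
  \]
  so that~$\dist(K^*,L^*) \geq 1 - O(\eta)$ whenever the centers of
  the $\eta$-balls~$K$ and~$L$ are at least~$0.9$ apart.
\end{lemma}

\begin{proof}
  Cut the region~$0.49 \leq \|x-c\| \leq 1/2+\eta$ into concentric
  shells with widths between~$n^{-3}/2$ and~$n^{-3}$.
  For~$1/n \leq \lambda \leq 10$, define a random step from a
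  point~$x = c + \rho u$, $\|u\|=1$, as follows: resample~$\rho$ from
  the radial distribution of the shell of~$x$, and replace~$u$ by
  \[
    u_\lambda = (u + \lambda G)/\|u + \lambda G\|.
  \]
  The density of~$u_\lambda$ at~$z$ is a mixture of the
  kernels~$e^{\beta u\cdot z}$, $\beta>0$. So on each shell, with its
  uniform probability measure~$\mu$, the step is a self-adjoint
  positive semidefinite Markov operator~$P_\lambda$. If~$E$ is the set
  of points of~$K$ in the shell at
  which~$P_\lambda 1_K < e^{-5\eta n}$, then
  \[
    \mu(E)^2 \leq \langle 1_E, P_\lambda 1_E\rangle
    \leq e^{-5\eta n}\mu(E).
  \]
  Let~$K^*$ consist of the points of~$K$ that lie in the shells and
  satisfy~$P_\lambda 1_K \geq e^{-5\eta n}$ for all
  multiples~$\lambda$ of~$n^{-3}$ in~$[1/n,10]$. We have discarded a
  volume of at most $(0.98^n + 10n^3e^{-3\eta n})\omega_n \leq \vol K/n$.

  Let~$x = c + \rho u \in K^*$ and~$y = c' + \rho'u' \in L^*$, where
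  possibly~$L = K$, and let~$d = c - c'$. Take independent steps
  from~$x$ and~$y$, arriving at~$X$ and~$Y$, and
  write~$\tau = (1+\lambda^2)^{-1/2}$. If~$G_\perp$ is the component
  of~$G$ orthogonal to~$u$, then~$u_\lambda$ is proportional
  to~$(1 + \lambda\, u\cdot G)u + \lambda G_\perp$. By Gaussian
  concentration, outside an event of probability~$e^{-11\eta n}$ we
  have
  \[
    u_\lambda = (\tau + O(\sqrt\eta\,\lambda^2))u + w, \qquad
    u'_\lambda = (\tau + O(\sqrt\eta\,\lambda^2))u' + w',
  \]
  where~$w \perp u$, $w' \perp u'$,
  $w\cdot w' = O(\sqrt\eta\,\lambda^2)$, and both~$w\cdot z$
  and~$w'\cdot z$ are~$O(\sqrt\eta\,\lambda\|z\|)$ for~$z = d$ and
  for~$z = u+u'$. Consequently
  \begin{equation}\label{eq:step}
    \|X-Y\|^2 = F(\lambda) + O\bigl(\sqrt\eta\,\lambda
    (\lambda + \|d\| + \|u+u'\|) + n^{-3}\bigr),
  \end{equation}
  where
  \[
    F(\lambda) = \|d\|^2 + \rho^2 + \rho'^2
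    + 2\tau\, d\cdot(\rho u - \rho'u') - 2\tau^2\rho\rho'\, u\cdot u'.
  \]

  For~$\lambda$ a multiple of~$n^{-3}$, condition on~$X \in K$
  and~$Y \in L$. Then~\eqref{eq:step} still holds with
  probability~$1-o(1)$. The density of~$u + \lambda G$ is at
  most~$(12/\lambda)^n$ times that of~$11G$, so the density
  of~$u_\lambda$ is at most~$(12/\lambda)^n$ times the uniform one.
  Hence Lemma~\ref{lem:gap} applies to the conditioned points
  with~$r = \lambda/25$. Together with~\eqref{eq:step}, it gives
  \[
    |F(\lambda) - 1| \geq \lambda^2/2000
    - O\bigl(\sqrt\eta\,\lambda(\|d\| + \|u+u'\|) + n^{-3}\bigr).
  \]
  As~$F$ has bounded derivative, this holds for
  all~$\lambda \in [1/n,10]$. So~$F - 1$ has constant sign
  on~$[\lambda_0,10]$,
  where~$\lambda_0 = 1/n + O(\sqrt\eta\,(\|d\| + \|u+u'\|))$. Note
  that
  \[
    \|x-y\|^2 = F(0) = F(\lambda_0) + O(\lambda_0^2).
  \]

  If~$\|d\| \geq 0.9$, then~$F(10) > 1$
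  and~$\lambda_0 = O(\sqrt\eta)$, so~$\|x-y\| \geq 1 - O(\eta)$.
  If~$L = K$, then~$d = 0$ and~$F(10) < 1$. In this case,
  if~$\|x-y\| > 1$, then the identity
  $\|x-y\|^2 = (\rho+\rho')^2 - \rho\rho'\|u+u'\|^2$
  gives~$\|u+u'\| = O(\sqrt\eta)$. So~$\lambda_0 = O(\eta)$
  and $\|x-y\| \leq 1 + O(\eta^2)$.
\end{proof}

The error in the diameter is quadratic in~$\eta$, so the lemma can be
iterated.

\begin{lemma}\label{lem:refine}
  There is an absolute constant~$C$ with the following property.
  Let~$K$ be a $\zeta$-ball of volume at
  least~$e^{-\delta n}\omega_n$, where~$\delta \geq (\ln n)^2/n$, and
  let~$\eta \geq C\delta$. Then deleting a
  fraction~$O(\zeta + \delta/\eta)$ of~$K$, and at most half of it,
  leaves an $\eta$-ball whose center is within~$O(\sqrt\zeta)$ of the
  center of~$K$.
\end{lemma}

\begin{proof}
  Suppose that~$L$ is a $\xi$-ball with~$\xi > \eta$
  and~$\vol L \geq e^{-\delta n}\omega_n/2$. Let~$a = a(L^*)$. By
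  Lemma~\ref{lem:clean} and~\eqref{eq:sets} we
  have~$\var L^* \leq 1/4 + O(\xi^2 + \delta)$. The
  ball~$B(a,1/2-\delta)$ contains at most a fraction~$1/n$ of~$L^*$,
  so the positive part of~$\|x-a\|^2 - 1/4$ has
  mean~$O(\xi^2+\delta)$ over~$L^*$. By Markov's inequality,
  $L^* \cap B(a,1/2+\xi/2)$ misses only a
  fraction~$O(\xi + \delta/\xi)$ of~$L$; for large~$C$ it is a
  $(\xi/2)$-ball.

  Start with~$K$ and repeat this for~$\xi = \zeta$, $\zeta/2$,
  \dots\ as long as~$\xi > \eta$. The losses sum
  to~$O(\zeta + \delta/\eta)$, which is at most~$1/2$ for large~$C$,
  so the hypothesis on the volume persists. The claim about the center
  follows from~\eqref{eq:etaball}.
\end{proof}

To dispose of small pieces we also need a standard estimate for
spherical codes:
\begin{equation}\label{eq:codes}
  \ln M(n,s) = o(sn) \qquad\text{if } (\ln n)^2/n \leq s = o(1).
\end{equation}
To see it, let~$Z$ be the inner product of two independent uniform
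points of a code of size~$M$, let~$j = \lceil 22s^2n\rceil$, and
let~$q = (j/(2en))^{1/2} \geq 2s$. Welch's bound
gives~$\E Z^{2j} \geq \binom{n+j-1}{j}^{-1} \geq q^{2j}$.
Since~$\E Z^{2j+1} \geq 0$, we get
$q^{2j+1} \leq \E|Z|^{2j+1} \leq 2/M + 2s^{2j+1}$.
So~$M \leq 3q^{-2j-1}$ and~$\ln M = O(\ln n + s^2n\ln(1/s))$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:small}]
  Let~$A \subseteq B(0,R)$ with~$R \leq \sqrt3/2$. Fix a
  small~$\eps>0$, let~$\sigma_0^2 = 3/4 - 3\eps$, and remove best
  pieces from~$A$ until the remaining volume is less
  than~$\omega_n/n$. By~\eqref{eq:best}, applied in~$B(0,\sqrt3/2)$,
  each piece~$K$ has~$r(K)^2 \geq 1/4 - 2\eps$.
  Lemma~\ref{lem:regular} with~$L = K$ says
  that~$|\sigma^2 - 1/2| \geq r(K)^2 - o(1)$.
  Since~$\sigma \leq \sigma_0$, it follows
  that~$\sigma^2 \leq 1/4 + 3\eps$. The same lemma now shows that the
  squared distance between the centers of two pieces is
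  either~$O(\eps)$ or at least~$1 - O(\eps)$.

  Merge the pieces whose centers are close, and let~$\eps$ tend to~0
  slowly. We obtain a sequence~$\zeta = o(1)$ and a partition of~$A$,
  apart from a volume of~$o(\omega_n)$, into $\zeta$-balls whose
  centers are at least~$1-\zeta$ apart. Call them \emph{clusters}.

  Suppose that two clusters have been refined to $\eta$-balls~$K$
  and~$L$ by Lemma~\ref{lem:refine}. Let~$P \subseteq K^*$
  and~$Q \subseteq L^*$ have relative volume at least~$1/n$. They are
  $2\eta$-balls, so \eqref{eq:sets}, \eqref{eq:etaball}, and
  Lemma~\ref{lem:clean} give
  \begin{equation}\label{eq:centers}
    \|a(P)\|^2 \leq R^2 - 1/4 + O(\eta), \qquad
    \|a(P) - a(Q)\|^2 \geq 1 - O(\eta),
  \end{equation}
  and hence
  \begin{equation}\label{eq:product}
    a(P)\cdot a(Q) \leq R^2 - 3/4 + O(\eta).
  \end{equation}

  Consider the clusters with volume between~$e^{-\delta n}\omega_n$
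  and~$e^{-\delta n/2}\omega_n$,
  where $(\ln n)^2/n \leq \delta \leq 2\zeta$, and
  take~$\eta = C\delta$. By~\eqref{eq:centers} at most one of the
  barycenters~$a(K^*)$ has norm below~$1/3$. By~\eqref{eq:product}
  and~\eqref{eq:codes}, the number of these clusters is then at
  most~$1 + M(n,O(\delta)) = e^{o(\delta n)}$. Summing over dyadic
  values of~$\delta$, we see that the clusters of volume less
  than~$e^{-(\ln n)^2}\omega_n$ have total volume~$o(\omega_n)$.

  Apply Lemmas~\ref{lem:refine} and~\ref{lem:clean} to the other
  clusters, now with~$\eta = (\ln n)^3/n$, and call the resulting
  sets~$K_1$, \dots,~$K_k$. Each has diameter at most~$1 + o(1/n)$. By
  the isodiametric inequality,
  \begin{equation}\label{eq:total}
    \vol K_i \leq (1+o(1))\omega_n, \qquad\text{while}\qquad
    \vol A \leq (1+o(1))\sum_{i=1}^k \vol K_i + o(\omega_n).
  \end{equation}

  It remains to count these sets. Write~$a_i = a(K_i)$.
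  For~$i \neq j$, let~$h_{ij}$ be the largest number such
  that~$(x - a_i)\cdot a_j \geq h_{ij}$ on at least a fraction~$1/n$
  of~$K_i$. This function has mean~0 and is bounded by~2,
  so~$h_{ij} \geq -4/n$. Apply~\eqref{eq:product} to this part
  of~$K_i$ and the corresponding part of~$K_j$. By~\eqref{eq:etaball}
  their barycenters are within~$O(\sqrt\eta)$ of~$a_i$ and~$a_j$, so
  \[
    a_i\cdot a_j + h_{ij} + h_{ji} \leq R^2 - 3/4 + O(\eta).
  \]
  Summing over any~$m$ of the indices and using~\eqref{eq:centers}, we
  get
  \begin{equation}\label{eq:sum}
    0 \leq \Bigl\|\sum_i a_i\Bigr\|^2 \leq \frac m2
    - m^2\Bigl(\frac34 - R^2\Bigr) - 2\sum_{i \neq j} h_{ij}
    + O(m^2\eta).
  \end{equation}

  Suppose first that~$R < \sqrt3/2$; constants may now depend on~$R$.
  Then~\eqref{eq:sum} gives~$k = O(1)$, so we may discard the~$K_i$ of
  volume less than~$\omega_n/\ln n$. Say~$m$ sets remain. We must show
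  that~$m < 2/(3-4R^2)$, and may assume that~$m \geq 2$.
  Then~$\|a_j\| = \Omega(1)$ by~\eqref{eq:product}.

  We claim that~$h_{ij} > n^{-2/3}$. Otherwise~$|(x-a_i)\cdot a_j|$
  has mean~$O(n^{-2/3})$ over~$K_i$, so a subset~$Q$ of~$K_i$ with
  half its volume lies in a slab of width~$O(n^{-2/3})$. The
  set~$(Q-Q)/2$ lies in such a slab and in~$B(0,1/2+o(1/n))$. The
  Brunn--Minkowski inequality gives~$\vol Q = O(n^{-1/6}\omega_n)$, a
  contradiction. Since~$\eta = o(n^{-2/3})$, the claim
  and~\eqref{eq:sum} give~$m(3/4 - R^2) < 1/2$, as we wanted.

  Now let~$R = \sqrt3/2$. The~$a_j$
  with~$\|a_j\|^2 \leq 1/2 - 1/\ln n$ have pairwise inner products at
  most~$-1/\ln n + O(\eta)$ by~\eqref{eq:centers}, so there
  are~$O(\ln n)$ of them. Fix~$0<\theta<1$, suppose that there
  are~$m = \lceil\theta^{-2}\sqrt{n/(2\ln n)}\rceil$ other indices,
  and consider only these. Let~$h_0 = \theta\sqrt{(\ln n)/(8n)}$.
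  Fix~$i$ and let~$\mathcal{J}$ be the set of~$j \neq i$
  with~$h_{ij} \leq h_0$. We claim that~$|\mathcal{J}| = o(m)$.

  The set~$Q$ of all~$x \in K_i$ with~$(x-a_i)\cdot a_j \leq h_0$ for
  every~$j \in \mathcal{J}$ has relative volume at least~$1 - m/n$.
  By~\eqref{eq:etaball}, the mean of~$\|x-a_i\|^2$ over~$Q$
  is~$1/4+O(\eta)$. Jensen's inequality, applied to the Gaussian
  density on~$Q$, gives
  \[
    \Pr(a_i + G/2 \in Q) \geq \vol Q \cdot (2n/\pi)^{n/2}
    e^{-n/2 - O(\eta n)} \geq e^{-O((\ln n)^3)}.
  \]
  On this event the standard normal
  variables~$\sqrt n\,G\cdot a_j/\|a_j\|$, for~$j \in \mathcal{J}$,
  are all at most~$(\theta + o(1))\sqrt{\ln n}$. By~\eqref{eq:product}
  their correlations are at most some positive~$\beta = O(\eta)$. By
  Slepian's inequality, the probability that they stay below this
  threshold does not decrease if we replace them
  by~$\sqrt\beta\,g_0 + \sqrt{1-\beta}\,g_j$, with independent
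  standard normal~$g_0$ and~$g_j$. Distinguishing
  whether~$\sqrt\beta\,g_0 < -1$, we find
  \[
    e^{-O((\ln n)^3)} \leq e^{-1/(2\beta)}
    + \exp\bigl(-|\mathcal{J}|\, n^{-\theta^2/2 - o(1)}\bigr).
  \]
  So~$|\mathcal{J}| \leq n^{\theta^2/2 + o(1)} = o(m)$, as claimed.

  Now~\eqref{eq:sum} gives~$0 \leq m/2 - (2-o(1))m^2h_0$, which is
  false since~$mh_0 \to 1/(4\theta)$. As~$\theta$ is arbitrary,
  $k \leq (1+o(1))\sqrt{n/(2\ln n)}$, and~\eqref{eq:total} finishes
  the proof.
\end{proof}

In the unit ball there can be exponentially many pieces. We count them
by an averaging argument in the manner of Blichfeldt and Elias: seen
from a random point, the nearest sides of the pieces form a spherical
code.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unit}]
  Define~$\psi \in [\pi/4,\pi/3]$ by $2\sin^2\psi = 1/(1-s)$ and
  let~$b_0 = 1/(2\sin(\psi + \pi/6)) \geq 1/2$. The fraction
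  in~\eqref{eq:unit} equals~$2b_0$, and
  \begin{equation}\label{eq:b0}
    b_0\sqrt{2/(1-s)} + \sqrt{b_0^2 - 1/4} = \sqrt3/2.
  \end{equation}
  Write~$M = M(n,s)$. If~\eqref{eq:unit} fails, then there
  are~$b_0 < b < 1$ and~$\eps > 0$ such that, for infinitely many~$n$,
  we can choose~$A$ with~$\vol A \geq e^{5\eps n}b^nMv_n$.

  Let~$\sigma_0^2 = 2/3$ and remove best pieces~$K_1$, $K_2$,
  \dots\ until at least half of~$A$ is gone. Let~$c_i$ and~$\sigma_i$
  be their centers and radii. By~\eqref{eq:best} we
  have~$r(K_i)^2 \geq 2b^2/3 > 1/6$. So Lemma~\ref{lem:regular}
  with~$K = L = K_i$ forces
  \begin{equation}\label{eq:piece}
    r(K_i)^2 \leq \sigma_i^2 \leq 1/2 - r(K_i)^2 + o(1).
  \end{equation}
  Keep a family of pieces whose volumes agree up to a factor of~2 and
  add up to~$\Omega(\vol A/n)$. After passing to a subsequence,
  $r(K_i) = r + o(1)$ for all of them, with a constant~$r$ such
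  that~$1/6 < r^2 \leq 1/4$.

  Call~$i < j$ \emph{near}
  if~$\|c_i - c_j\|^2 + \sigma_i^2 + \sigma_j^2 < 1$. In this case, by
  Lemma~\ref{lem:regular}, the mean of~$\|x-c_i\|^2$ over~$K_j$ is at
  most~$1 - 3r^2 + o(1) < 1/2$, so at least a quarter of~$K_j$ lies
  in~$B(c_i,\sigma_0)$. Since~$K_i$ was a best piece, this happens for
  at most~$8e^{\eps n}$ indices~$j > i$. We can therefore select
  greedily
  \[
    N \geq e^{3\eps n}(b/r)^n M
  \]
  pieces, renamed~$K_1$, \dots,~$K_N$, no two of which are near. By
  Lemma~\ref{lem:regular} and regularity, independent uniform points
  of two different pieces are at distance less than~1 only with
  exponentially small probability.

  Let~$a_i = a(K_i)$ and~$\ell = 1 - r^2$, so
  that~$\|a_i\|^2 \leq \ell + o(1)$. Define~$\lambda>0$
  by $1 + \ell/\lambda^2 = b^2/r^2$. Let~$I$ be a uniform index,
  independent of~$G$, let~$P = a_I + \lambda G$, and
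  let~$\pi_i = \Pr(I = i \mid P)$. Write~$q$ for the density of~$P$
  and~$\gamma_y$ for that of~$yG$. With probability~$1-o(1)$ we have
  both
  \[
    q(P) \geq e^{-\eps n}\gamma_{\sqrt{\ell+\lambda^2}}(P)
    \qquad\text{and}\qquad
    \gamma_\lambda(P - a_I) \leq e^{\eps n}(b/r)^n
    \gamma_{\sqrt{\ell+\lambda^2}}(P).
  \]
  The first follows from Markov's inequality, and the second from the
  concentration of~$\|G\|$ and~$\|P\|$. So with probability~$1-o(1)$,
  \begin{equation}\label{eq:posterior}
    \pi_I = \gamma_\lambda(P-a_I)/(Nq(P)) \leq e^{-\eps n}/M.
  \end{equation}

  Fix~$0<t<1$ and~$\alpha>0$. Given~$P$, set
  \[
    W_i = T_{K_i,t}((P - a_i)/\lambda) - \alpha P.
  \]
  Join distinct indices~$i$ and~$j$
  if~$\lfloor n\|W_i\|\rfloor = \lfloor n\|W_j\|\rfloor$
  and~$W_i\cdot W_j \geq s\|W_i\|\|W_j\|$. The norms lie in an
  interval of length~2, so an independent set in this graph has at
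  most~$(2n+1)M$ vertices. Go through the edges in lexicographic
  order, each time matching as much as possible of the mass~$\pi$ that
  remains at the two ends. The unmatched mass sits on an independent
  set; match it to itself. This defines a random index~$J$ such
  that~$(J,P)$ has the same law as~$(I,P)$, and such that~$J$ is equal
  or joined to~$I$. By~\eqref{eq:posterior} we
  have~$\Pr(I = J) = o(1)$. So Lemma~\ref{lem:side} applies
  with~$H = (P - a_J)/\lambda$ and gives
  \begin{equation}\label{eq:far}
    1 - o(1) \leq \E\|X_t - Y_t\|^2
    = \E\|W_I - W_J\|^2 + 2\,\E\|X_t - T_{K_I,t}(G)\|^2.
  \end{equation}

  Let~$w = \E\|T_{K_I,t}(G) - a_I\|^2$; by~\eqref{eq:smooth} and
  Cauchy--Schwarz, $w \geq t^2r^2 - o(1)$. The definition of the
  graph, \eqref{eq:smooth}, and~\eqref{eq:piece} give, in this order,
  \begin{align*}
    \E\|W_I - W_J\|^2 &\leq 2(1-s)\,\E\|W_I\|^2 + o(1),\\
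    \E\|W_I\|^2 &\leq (1-\alpha)^2\ell + w - 2\alpha\lambda tr
                  + \alpha^2\lambda^2 + o(1),\\
    \E\|X_t - T_{K_I,t}(G)\|^2 &\leq 1/2 - r^2 - w + o(1).
  \end{align*}
  Insert these bounds in~\eqref{eq:far}, let~$n \to \infty$, and then
  let~$t \to 1$. The result is
  \[
    2r^2 \leq (1-s)\bigl((1-\alpha)^2\ell + (\alpha\lambda - r)^2\bigr).
  \]
  For~$\alpha = (\ell + \lambda r)/(\ell + \lambda^2)$ the last factor
  equals $(r/b)^2(\sqrt{1-r^2} - \sqrt{b^2-r^2})^2$. Hence
  \[
    b\sqrt{2/(1-s)} \leq \sqrt{1-r^2} - \sqrt{b^2-r^2}
    \leq \sqrt3/2 - \sqrt{b^2 - 1/4},
  \]
  because the middle expression increases with~$r$. Since~$b > b_0$,
  this contradicts~\eqref{eq:b0}.
\end{proof}

The conjecture of Larman and Rogers arose from the question of how
dense a subset of~$\R^n$ avoiding distance~1 can be; it would have
given the upper bound~$2^{-n}$. In the plane the density is now known
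to be less than~$1/4$, by work of Ambrus, Csisz\'arik, Matolcsi,
Varga, and Zs\'amboki~\cite{Ambrus}, and in high dimension it is at
most~$(2+o(1))^{-n}$, by work of Davies~\cite[Theorem~1.4]{Davies1}.
These global results do not bound~$V_n(1)$ from above. A local bound
does follow from the double cap conjecture, recently proved by
Ibiapina, Gomes, Pio, Belo, and Ferreira~\cite{Ibiapina}: averaging
over spheres of radius~$1/\sqrt2$
gives~$V_n(1) \leq (\sqrt2 + o(1))^n$, the best earlier upper bound
that we know.

Two questions remain open. We have not determined the exponential
growth rate of~$V_n(1)$, though Theorem~\ref{thm:unit} suggests that
its base is~$16/(9\sqrt3)$. And Theorem~\ref{thm:small} is asymptotic:
we do not know whether~$V_n(1/\sqrt2)$ is exactly~1, which would be
the natural corrected form of the conjecture.

\end{document}
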